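# The classification of CIS circulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is CIS if every maximal clique meets every maximal stable set. We classify all CIS circulants. Those of order $n$ correspond bijectively to bipartite tournaments on the prime-power divisors of $n$, with directed 4-cycles coloured red or blue, subject to three local rules. It follows that CIS circulants can be recognized in nearly linear time. We also determine the $k$-paired CIS circulants for every $k$, and show that both structural descriptions proposed by Boros, Gurvich and Milanič fail.

## 1. Introduction

A *circulant* is a graph on $\mathbb Z_n$ in which $z,z'$ are adjacent when $z-z'$ lies in a given *distance set* $D=-D\subseteq\mathbb Z_n\setminus\{0\}$. We assume $n\ge2$, and write $\alpha,\omega$ for the stability and clique numbers. A circulant is *$k$-paired*, written $C(n;a_1,b_1;\dots;a_k,b_k)$, if $a_ib_i\mid n$ for all $i$ and
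$$D=\bigcup_{i=1}^k\{d: a_i\mid d,\ a_ib_i\nmid d\}.$$
It is *paired* if it is $k$-paired for some $k$.

### Previous results

Boros, Gurvich and Milanič [3] proved that a circulant is CIS if and only if $\alpha\omega=n$ and all maximal cliques and stable sets are maximum. They showed that a connected 2-paired circulant with connected complement is CIS if and only if $\gcd(a_1b_1,a_2b_2)=1$. They asked:

1. Is every CIS circulant obtained from 2-paired ones by complements and lexicographic products?
2. Is every CIS circulant paired or the complement of a paired circulant?
3. Which $k$-paired circulants are CIS when $k\ge3$?
4. How difficult is it to recognize CIS circulants?

Dobson, Hujdurović, Milanič and Verret [6] extended the first criterion to vertex-transitive graphs, and classified the connected vertex-transitive CIS graphs of valency at most 7. Recognition is coNP-complete for general CIS graphs (Tao, Yang and Zang [18]) and for well-covered circulants (Brown and Hoshino [5]). Gurvich and Naumova [9], using a theorem of Liu and Tang [13], reduced the description of multicoloured CIS circulants to that of ordinary ones. To my knowledge, no classification or efficient recognition algorithm was known for the ordinary ones.

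### The classification

Let $I=R\sqcup B$ be a finite set of *digits*, those in $R$ red and those in $B$ blue. A *bipartite tournament* on $I$ has exactly one arc between each red digit and each blue digit, and no other arcs.

A *square* is a directed 4-cycle, identified with its set of digits. A *hexagon* consists of digits $u_1,u_2,u_3$ of one colour, called its *tail colour*, and digits $v_1,v_2,v_3$ of the other, with
$$u_i\to v_i,\qquad v_i\to u_j\quad(i\ne j).$$
It contains exactly three squares, namely the sets $\{u_i,v_i,u_j,v_j\}$.

A **diagram** is a bipartite tournament whose squares are coloured red or blue so that:

- **(D1)** Two squares sharing three digits have the same colour.
- **(D2)** In every hexagon, at most one square has the tail colour.

Let $I(n)$ be the set of prime powers greater than 1 that divide $n$. An **$n$-diagram** is a diagram on $I(n)$, with any partition into red and blue digits, that also satisfies:

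- **(D3)** Let $q<q'$ be powers of the same prime. If they have the same colour, every out-neighbour of $q$ is an out-neighbour of $q'$. Otherwise $q'\to q$, and every square containing this arc has the colour of $q'$.

A *red cluster* is either a single red digit or the union of a nonempty family of red squares whose intersection graph is connected. Blue clusters are defined likewise. Every cluster is strongly connected. A set $K\subseteq U$ is *initial in $U$* if no arc goes from $U\setminus K$ to $K$. We shall see that every nonempty $U\subseteq I$ has an initial cluster, and that all its initial clusters have the same colour.

For an $n$-diagram $\Delta$, let $G_\Delta$ be the circulant with distance set
$$D=\{d\ne0:\ I(\operatorname{ord}d)\text{ has an initial red cluster}\},$$
where $\operatorname{ord}d=n/\gcd(d,n)$.

**Theorem 1.** *For a circulant $G$ on $\mathbb Z_n$, the following are equivalent.*

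*(i) $G$ is CIS.*

*(ii) $\alpha\omega=n$, and every clique or stable set with at most four vertices lies in a maximum one.*

*(iii) $G=G_\Delta$ for an $n$-diagram $\Delta$.*

*The diagram in (iii) is unique.*

For example, take 2 and 3 red, 4 and 9 blue, and the blue square $4\to2\to9\to3\to4$. This gives $C(36;2,2;3,3)$, the graph found by computer search in [3].

Section 8 answers Questions 1–4. It also shows that the CIS circulants are far more numerous than Question 1 suggests. For squarefree $n$ with $k$ prime factors there are $2^{\Omega(k^{4/3})}$ of them, of which only $2^{O(k\log k)}$ arise as in that question.

### Tools and credit

We use three classical theorems in the proof of Theorem 1.

- **Dilation** (Sands [16], Tijdeman [19]). Write $C\oplus S=\mathbb Z_n$ if every element is uniquely $c+s$ with $c\in C$, $s\in S$. If this holds and $\gcd(u,n)=1$, then $uC\oplus S=\mathbb Z_n$.
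- **Gallai partitions** ([8]; see [10]). An edge-coloured complete graph with at least two vertices and no three-coloured triangle has a partition into at least two parts such that each pair of parts is joined in a single colour, and at most two colours occur between parts.
- **Seinsche's theorem** [17]. If a graph with at least two vertices and its complement are both connected, the graph has an induced four-vertex path.

Step 1 in Section 3 is the "stripe collapse" argument from Prajapati's proof of the Coven–Meyerowitz conjecture [14]. We prove the version we need in full, using coset rearrangements of the kind studied by Łaba and Londner [12]. The parity argument in Proposition 4.2 is familiar from Boolean networks (Richard [15]) and pseudo unique sink orientations (Bosshard and Gärtner [4]). The four points in Proposition 4.1 come from the non-extendable packing of four cubes in dimension three; see [7].

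## 2. Monotone colourings

A *colouring* $f$ on a finite set $I$ assigns red or blue to each nonempty subset. The colour of a digit $i$ is $f(\{i\})$, which gives a partition $I=R\sqcup B$. Call $f$ *monotone* if
$$f(U)=f(\{i\})\quad\Longrightarrow\quad f(U\cup\{i\})=f(U).$$
Then every red set contains a red digit, and it stays red when red digits are added or blue digits are deleted. The same holds with the colours exchanged.

Let $f$ be monotone. Given finite nonempty alphabets $A_i$ $(i\in I)$, put
$$X=\prod_{i\in R}A_i,\qquad Y=\prod_{i\in B}A_i.$$
For distinct $z,z'\in X\times Y$, let $\delta(z,z')$ be the set of coordinates where they differ, and give the pair the colour $f(\delta(z,z'))$. A *red clique* is a set of points whose pairs are all red, and similarly for blue.

A red clique is the graph of a partial map $X\to Y$. It is *full* if the map is defined on all of $X$. Likewise, a full blue clique is a blue clique that is the graph of a map $Y\to X$. Constant maps give full cliques of both colours.

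A monotone colouring is

- *extendable* if, for all alphabets, every clique of either colour lies in a full clique of that colour;
- *weakly extendable* if this holds for the alphabets $A_i=\{0,1\}$ and all cliques with at most four points.

**Lemma 2.1.** *Suppose that, for given alphabets, every clique with at most $k\le\infty$ points extends to a full one. Then the same holds for nonempty subalphabets. In particular, extendability and weak extendability pass to restrictions of $f$ to subsets of $I$.*

*Proof.* Extend a red clique in the smaller box $X'\times Y'$ to a full red clique $g:X\to Y$. Restrict $g$ to $X'$ and compose it with a coordinatewise retraction $Y\to Y'$. The difference sets lose only blue digits, so they stay red. Blue cliques are symmetric. For the last assertion, use one-letter alphabets outside the subset. ∎

## 3. From circulants to monotone colourings

Let $C$ be a clique and $S$ a stable set in a circulant $G$. The sums $c+s$ are distinct, so $C\oplus S=\mathbb Z_n$ if and only if $|C||S|=n$. It is also equivalent that $C$ meets each stable set $z-S$. This gives the criterion of [3]:
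$$G\text{ is CIS}\iff |C||S|=n\text{ for all maximal }C,S.\tag{1}$$
In particular, (i) implies (ii).

Call a nonzero element of $\mathbb Z_n$ red if it lies in $D$, and blue otherwise.

**Proposition 3.1.** *Suppose $G$ satisfies (ii). Then the colour of $d\ne0$ is a function $\chi(\operatorname{ord}d)$ of its order, and*
$$f_G(U)=\chi(\operatorname{lcm}U)$$
*is a monotone colouring on $I(n)$.*

*Proof.* Throughout, $C$ is a maximum clique and $S$ a maximum stable set. Thus $C\oplus S=\mathbb Z_n$ and $|C\cap S|=1$.

If $d$ were red and $ud$ blue for a unit $u$, we could choose $C\supseteq\{0,d\}$ and $S\supseteq\{0,ud\}$. This contradicts $uC\oplus S=\mathbb Z_n$. Hence the colour depends only on the order.

Fix a prime $p\mid n$ and write $\mathbb Z_n=\mathbb Z_{p^e}\times\mathbb Z_m$ with $p\nmid m$. Put
$$H=p\mathbb Z_{p^e}\times\mathbb Z_m,\qquad L=p\mathbb Z_{p^e}\times\{0\}.$$
For $0\le r,s<p$, define $C_r=(C-(r,0))\cap H$ and $S_s=(S-(s,0))\cap H$. For $z\in H$, let
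$$E_{rs}(z)=|(z-C_r)\cap S_s|=(1_{C_r}*1_{S_s})(z).$$

*Step 1: the functions $E_{rs}$.* Take a permutation $\pi$ of $\{0,\dots,p-1\}$, an element $z\in H$, and elements $t_0,\dots,t_{p-1}\in L$. The bijection
$$(r,0)+h\ \longmapsto\ (\pi(r),0)+z+t_r-h\qquad(h\in H)$$
preserves orders of differences, so it is an automorphism of $G$. The image of $C$ meets $S$ once, and therefore
$$\sum_r E_{r,\pi(r)}(z+t_r)=1.$$

Varying one $t_r$ shows that each $E_{rs}$ is $L$-invariant. We may thus regard it as a function on $H/L=\mathbb Z_m$. Changing $\pi$ by a transposition gives $E_{rs}+E_{r's'}=E_{rs'}+E_{r's}$. Consequently
$$E_{rs}=\rho_r+\sigma_s$$
for nonnegative integer-valued functions $\rho_r,\sigma_s$; take $\sigma_s=\min_rE_{rs}$ pointwise. Their sums $\rho=\sum_r\rho_r$ and $\sigma=\sum_s\sigma_s$ satisfy $\rho+\sigma=1$ at every point.

The identity $E_{rs}*E_{00}=E_{r0}*E_{0s}$ holds on $H$. After division by $|L|$ it holds on $\mathbb Z_m$, where it reads
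$$(\rho_r-\rho_0)*(\sigma_s-\sigma_0)=0.$$
Summing over $r,s$ gives $\rho*\sigma\equiv0\pmod p$.

Since $p\nmid m$, Fourier inversion on $\mathbb Z_m$ is valid over $\overline{\mathbb F}_p$. At each nontrivial character we have $\hat\sigma=-\hat\rho$ and $\hat\rho\hat\sigma=0$, so $\hat\rho=0$. Thus $\rho$ is constant modulo $p$. Its values lie in $\{0,1\}$, so either $\rho=1$ everywhere or $\sigma=1$ everywhere.

If $\rho=1$, then
$$\sum_rE_{rs}=1\quad\text{for every }s.\tag{2}$$
Summing over $H$ gives $|C||S_s|=n/p$. So $S$ is *balanced*, meaning that it meets all cosets of $H$ equally. The $p$ integers
$$\sum_{z\in\mathbb Z_m}E_{r0}(z)=|C_r||S_0|/|L|$$
have sum $m$, which is not divisible by $p$. So $C$ is not balanced. If $\sigma=1$, the roles are reversed.

Thus exactly one member of every pair $(C,S)$ is balanced. Since $C$ and $S$ vary independently, it is always the clique or always the stable set. Complementing $G$ if necessary, we may assume that (2) holds for all pairs.

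*Step 2: moving a clique into $H$.* For any $t_r\in L$, equation (2) and $L$-invariance give
$$\Big(\sum_r1_{C_r+t_r}\Big)*1_{S_s}=1\quad\text{on }H,\text{ for every }s.$$
Hence the sets $C_r+t_r$ are disjoint, and their union $C^t\subseteq H$ satisfies $C^t\oplus S=\mathbb Z_n$ for every $S$. Every blue element is a difference in some $S$, so $C^t$ is a clique, of size $\omega$.

We draw two conclusions. Both statements are invariant under complementation.

**(A)** *The induced circulant $G[H]$ satisfies (ii).*

Let $C^0$ be $C^t$ with all $t_r=0$. Then $|C^0||S_0|=|H|$, so $C^0$ and $S_0$ are maximum in $G[H]$. A clique in $H$ with at most four vertices lies in some $C_0\subseteq C^0$. A stable set in $H$ with at most four vertices lies in some $S_0$.

**(B)** *If $\ell>1$ divides $n/p$ and $\chi(\ell)=\chi(p^e)$, then $\chi(\operatorname{lcm}(\ell,p^e))=\chi(\ell)$.*

Suppose $(1,y)$ is red, and choose $C\supseteq\{0,(1,y)\}$. Taking $t_0=0$ and varying $t_1$ shows that every element of $(0,y)+L$ is nonzero and red. The case $y=0$ shows that $\chi(p^e)$ is blue. Now if $(x,y)\in H$ is blue of order $\ell$, then $(1,y)$ must be blue, and its order is $\operatorname{lcm}(\ell,p^e)$.

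*Step 3: monotonicity.* By iterating (A), every nontrivial subgroup induces a circulant satisfying (ii). Suppose $f_G(U)=f_G(\{q\})$, and put $\ell=\operatorname{lcm}U$. If $q\mid\ell$, there is nothing to prove. Otherwise apply (B) in the subgroup of order $\operatorname{lcm}(\ell,q)$. ∎

Give the digit $p^j\in I(n)$ the alphabet $\{0,\dots,p-1\}$, and write $x\in\mathbb Z_{p^e}$ as $\sum_{j=1}^e x_{p^j}p^{e-j}$. With the Chinese remainder theorem, this identifies the set $\mathbb Z_n$ with $\prod_{q\in I(n)}A_q$ so that
$$\operatorname{ord}(z-z')=\operatorname{lcm}\delta(z,z').\tag{3}$$
If $G$ satisfies (ii), its edges are therefore the red pairs for $f_G$. Its maximum cliques and stable sets are the full red and blue cliques. By Lemma 2.1,
$$\text{(ii) implies that }f_G\text{ is weakly extendable.}\tag{4}$$

## 4. The diagram of a colouring

A monotone colouring $f$ defines a bipartite tournament: for digits $i,j$ of opposite colours, put $i\to j$ when $f(\{i,j\})=f(\{i\})$. Give each square $Q$ the colour $f(Q)$. Denote the resulting structure by $\Delta(f)$.

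In this section all alphabets are $\mathbb F_2$. We write $1_U$ for the indicator vector of $U$, $e_i=1_{\{i\}}$, and $\mathbf 0,\mathbf 1$ for constant vectors. The following facts also hold with the colours exchanged.

**(F1)** *If $g:X\to Y$ is a full red clique, then $g_j(x)$ depends only on the $x_i$ with $i\to j$.*

Indeed, suppose changing only $x_i$ changes $g_j$. The resulting difference set is red, and deleting blue digits shows that $\{i,j\}$ is red.

**(F2)** *If $f$ is weakly extendable and a blue digit $j\in U$ has no in-neighbour in $U$, then $U$ is blue.*

Otherwise $\{\mathbf 0,1_U\}$ extends to a full red clique whose $j$th coordinate violates (F1).

**Proposition 4.1.** *If $f$ is weakly extendable, then $\Delta(f)$ is a diagram.*

*Proof.* (D1). By symmetry, a violation consists of a blue square $Q$ and a red square $Q'$ of the form
$$Q:\ r\to b\to s\to b'\to r,\qquad Q':\ r'\to b\to s\to b'\to r',$$
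with $r,r',s$ red. Restrict to these five digits. By monotonicity,
$$\mathbf 0,\qquad 1_{\{r,b\}},\qquad 1_{\{r',s,b'\}}$$
form a red clique. Extend it to a full clique $g$. By (F1), $g_b$ depends only on $x_r,x_{r'}$, and $g_{b'}$ depends only on $x_s$. At $x_r=x_s=1$, $x_{r'}=0$, both therefore equal 1. Thus the red clique contains $\mathbf 0$ and $1_Q$, a contradiction.

(D2). By symmetry, consider a hexagon with blue $u_i$ in which the squares $\{u_1,v_1,u_2,v_2\}$ and $\{u_1,v_1,u_3,v_3\}$ are blue. Restrict to its digits, in the order $(v_1v_2v_3;u_1u_2u_3)$. Consider
$$z_1=(010;001),\quad z_2=(110;010),\quad z_3=(001;100),\quad z_4=(101;111).$$
For any two of these points there is an $i$ such that they differ at $v_i$ and agree at $u_i$. Since $u_i$ is the only in-neighbour of $v_i$, they form a red clique by (F2). Extend it to a full clique $g$.

By (F1), $g_{u_i}$ does not depend on $x_{v_i}$. Comparison with $z_1$ and $z_3$ shows that the clique contains $(000;\varepsilon00)$ for some $\varepsilon$. If $\varepsilon=1$, its difference set with $z_2$ is the first blue square. If $\varepsilon=0$, its difference set with $z_4$ is the second blue square together with the blue digit $u_2$. Both sets are blue, a contradiction. ∎

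**Proposition 4.2 (rigidity).** *Two weakly extendable colourings with the same diagram are equal.*

*Proof.* Otherwise restrict to a minimal set on which they differ. We obtain $f,f'$ that agree on all proper subsets of $I$, with $f(I)$ red and $f'(I)$ blue. We show that $I$ is a square, which contradicts the equality of the diagrams.

Let $g:X\to Y$ be any full $f$-red clique containing $\mathbf 0,\mathbf 1$. Let $h:Y\to X$ be any full $f'$-blue clique containing $\mathbf 0,\mathbf 1$. Both exist. Define
$$\Phi(x,y)=(x+h(y),\ y+g(x)).$$
We first prove:
$$\text{if }z\ne z'\text{ and }\Phi(z),\Phi(z')\text{ agree on }U=\delta(z,z'),\text{ then }U=I.\tag{5}$$
Write $z=(x,y)$ and $z'=(x',y')$. The vectors $g(x),g(x')$ differ at every digit of $U\cap B$. In particular $x\ne x'$, as otherwise $U$ would be empty. The difference set of $(x,g(x))$ and $(x',g(x'))$ is $f$-red, and consists of $U$ and possibly further blue digits. So $f(U)$ is red. Symmetrically $f'(U)$ is blue, which proves (5).

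Fix a digit $i$. By (5), on each of the half-cubes $z_i=0$ and $z_i=1$, the map $\Phi$ followed by deletion of coordinate $i$ is injective, hence bijective. Therefore
$$|\Phi^{-1}(w)|+|\Phi^{-1}(w+e_i)|=2\quad\text{for all }w,i.$$
Since $\Phi(\mathbf 0)=\Phi(\mathbf 1)=\mathbf 0$, vectors of even weight have two preimages and vectors of odd weight have none. By (5), two points with the same image differ everywhere. Using also $\Phi(x,\mathbf 0)=(x,g(x))$, we get
$$g(x+\mathbf 1)=g(x)+\mathbf 1,\qquad (x,g(x))\text{ has even weight}.\tag{6}$$
This holds for every $x$ and every full $f$-red clique $g$ containing $\mathbf 0,\mathbf 1$.

Let $i$ be red. By (F1), $g(e_i)$ is supported on the out-neighbours of $i$. Suppose $i\to j$ but $g_j(e_i)=0$, and put $w=(e_i,g(e_i))$. The set $\delta(\mathbf 0,w+e_j)$ is red by (F2). The set $\delta(w+e_j,\mathbf 1)=\delta(w,\mathbf 1)\setminus\{j\}$ is red by monotonicity. So $\{\mathbf 0,w+e_j,\mathbf 1\}$ extends to a full red clique. But $w+e_j$ has odd weight, contradicting (6).

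Hence $g(e_i)$ is the indicator vector of the out-neighbours of $i$. For any $x$, the translate $u\mapsto g(x+u)+g(x)$ is again a full red clique containing $\mathbf 0,\mathbf 1$, by (6). Applying the conclusion to these translates gives $g_j(x)=\sum_{i\to j}x_i$. The same argument applies to $h$, so
$$\Phi(z)_j=z_j+\sum_{i\to j}z_i\qquad(j\in I).$$

Since $\Phi(\mathbf 1)=\mathbf 0$, every digit has an in-neighbour, so there is a directed cycle. A shortest one is a square $Q$, because any longer cycle has a chord. The vectors $\Phi(1_Q)$ and $\Phi(\mathbf 0)$ both vanish on $Q$. By (5), $Q=I$. ∎

## 5. Guarded sums

We now introduce the operation that, together with exchange of colours, builds all extendable colourings from single digits.

Let $I=R\sqcup B$. Let $K_1,\dots,K_m$ be disjoint subsets of $I$, called *blocks*, which each meet $B$ and together cover $B$. Put $R_t=K_t\cap R$. Let $f_t$ be a monotone colouring on $K_t$ whose set of red digits is $R_t$. Choose *guards* $N_t\subseteq R\setminus K_t$ such that:

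- **(G1)** For $s\ne t$, either $R_t\subseteq N_s$ or $N_s\cup R_s\subseteq N_t$.
- **(G2)** Among any three guards, one lies in the union of the other two.

The *guarded sum* $f$ colours $U$ blue if, for some $t$,
$$U\cap N_t=\varnothing\quad\text{and}\quad U\cap K_t\text{ is nonempty and }f_t\text{-blue}.\tag{7}$$
All other nonempty sets are red. Its red digits are those of $R$. Condition (7) survives adding blue digits and deleting red ones, so $f$ is monotone.

We record a consequence of (G1):
$$\text{if some guard is empty, some }t\text{ has }N_t=\varnothing\text{ and }R_t\subseteq N_s\text{ for all }s\ne t.\tag{8}$$
Indeed, choose $t$ with $N_t\cup R_t=\varnothing$ if possible. Otherwise any $t$ with $N_t=\varnothing$ works.

**Proposition 5.1.** *A guarded sum of extendable colourings is extendable.*

*Proof.* *Red cliques.* Let $C$ be a red clique. For each $t$ and each assignment $\xi$ to the coordinates in $N_t$, take the points of $C$ agreeing with $\xi$ and project them to $K_t$. By (7), the projection is an $f_t$-red clique. Extend it to a full clique $g_{t,\xi}$.

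Define the coordinates of $g(x)$ in $K_t\cap B$ to be $g_{t,\xi}(x|_{R_t})$, where $\xi=x|_{N_t}$. The graph of $g$ contains $C$, and none of its difference sets satisfies (7). It is the required full red clique.

*Blue cliques.* We use induction on $|I|$. If $m=0$, then $Y$ is a point and the claim is trivial. Let $m\ge1$, and let $S$ be a nonempty blue clique.

We claim that all points of $S$ agree on some guard. If not, let $S'\subseteq S$ be minimal such that its points do not all agree on any one guard. By (7), $|S'|\ge3$. Choose distinct $z_1,z_2,z_3\in S'$, and guards $N_{t_k}$ on which the points of $S'\setminus\{z_k\}$ agree. There is a digit $r_k\in N_{t_k}$ at which $z_k$ differs from all other points of $S'$. For $l\ne k$, the set $S'\setminus\{z_l\}$ contains $z_k$ and another point, so $r_k\notin N_{t_l}$. This contradicts (G2).

Suppose the points of $S$ agree on a nonempty guard $N_t$. Deleting $N_t$ from $I$, from the blocks and from the guards preserves (G1) and (G2). So the restriction of $f$ to $I\setminus N_t$ is a guarded sum of extendable colourings. By induction, $S$ extends to a blue clique of size $|Y|$ with the coordinates in $N_t$ held fixed.

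Otherwise some guard is empty. Choose $t$ as in (8). For every $U$ meeting $K_t$ we have
$$f(U)=f_t(U\cap K_t).\tag{9}$$
Indeed, if $U\cap K_t$ is $f_t$-blue, then (7) holds. If it is red, then $U$ meets $R_t$ and hence every other guard, so (7) fails for every index.

By (9), the projection of $S$ to $K_t$ is an $f_t$-blue clique. Extend it to a full one, $T$. The restriction of $f$ to $I\setminus K_t$ is the guarded sum with blocks $K_s$ and guards $N_s\setminus K_t$, for $s\ne t$. By induction, the fibre of $S$ over each point of $T$, possibly empty, extends to a full blue clique on $I\setminus K_t$. By (9), the union of these extended fibres is a blue clique. It contains $S$ and has size $|Y|$. ∎

## 6. Every diagram occurs

Fix a diagram $\Delta$ on $I$. Its restriction to any subset of $I$ is again a diagram.

**Lemma 6.1.** *Let $K$ be a cluster of colour $\kappa$ with $|K|>1$. Join two digits of $K\cap R$ if they lie in a common square of colour $\kappa$ inside $K$. The resulting graph is connected. The same holds for $K\cap B$.*

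*Proof.* It suffices to connect the digits on the chosen side ($R$ or $B$) of two intersecting squares $Q,Q'$ of colour $\kappa$. This is immediate if they share a digit on that side. Otherwise write
$$Q:\ a\to x\to c\to y\to a,\qquad Q':\ a\to x'\to c'\to y'\to a,$$
where $x,y,x',y'$ are distinct digits on the chosen side.

If $c\to y'$, then $\{a,x,c,y'\}$ is a square. If $x'\to c$, then $\{a,x',c,y\}$ is a square. Either has colour $\kappa$ by (D1) and gives the required connection. The cases $c'\to y$ and $x\to c'$ are symmetric.

In the remaining case $y'\to c\to x'$ and $y\to c'\to x$, and in particular $c\ne c'$. Then $\{c',x,c,y\}$ and $\{c',x,c,x'\}$ are squares. Two applications of (D1) show that the latter has colour $\kappa$. It joins $x$ to $x'$. ∎

The union of two intersecting blue clusters is a blue cluster. So the maximal blue clusters $K_1,\dots,K_m$ are disjoint, and they cover $B$. A square that meets $K_t$ without lying in it is red. Put $B_t=K_t\cap B$ and $R_t=K_t\cap R$. Let $N_t$ be the set of red digits outside $K_t$ that have an arc into $K_t$.

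**Lemma 6.2.**

*(a) If $v\notin K_t$, then the arcs between $v$ and $K_t$ all leave $v$ or all enter $v$.*

*(b) The sets $K_t,N_t$ satisfy (G1) and (G2).*

*(c) If some $N_t$ is empty, then $I$ has an initial blue cluster.*

*Proof.* (a) Otherwise Lemma 6.1 gives a blue square $a\to x\to c\to y\to a$ in $K_t$ with $y\to v\to x$. Then $\{v,x,c,y\}$ is a blue square by (D1), contradicting the maximality of $K_t$.

(b) For (G1), suppose $s\ne t$ and $R_t\not\subseteq N_s$. By (a), applied to both clusters, all arcs between $B_s$ and $R_t$ go from $B_s$ to $R_t$. Since $R_t\ne\varnothing$, the cluster $K_t$ contains a square
$$r_1\to b_1\to r_2\to b_2\to r_1$$
with $r_1,r_2$ red.

Let $r\in N_s\cup R_s$. There is $b\in B_s$ with $r\to b$, so $r\notin R_t$. If also $r\notin N_t$, then $b_1\to r$ and $b_2\to r$. The arcs $r_1\to b_1$, $r_2\to b_2$, $r\to b$ then define a hexagon with red tail colour. Its two squares through $r$ meet $K_t$ without lying in it, so both are red. This contradicts (D2). Hence $r\in N_t$.

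For (G2), suppose that for $k=1,2,3$ a digit $r_k$ lies in $N_{t_k}$ but in neither of the other two guards. Let $\{j,k,l\}=\{1,2,3\}$. If $r_k\in R_{t_l}$, then $R_{t_l}\not\subseteq N_{t_j}$. By (G1), $N_{t_j}\subseteq N_{t_l}$, contrary to the choice of $r_j$. So no $r_k$ lies in any of the three clusters.

Choose $b_k\in B_{t_k}$. Then $r_k\to b_k$, and $b_l\to r_k$ for $l\ne k$. This is a hexagon with red tail colour. Each of its squares meets two maximal blue clusters and is therefore red, contradicting (D2).

(c) Choose $t$ as in (8). No red digit outside $K_t$ has an arc into it. Every blue digit outside $K_t$ lies in some $B_s$ with $R_t\subseteq N_s$, so by (a) it has no arc into $K_t$ either. ∎

**Lemma 6.3.** *No set is both a red cluster and a blue cluster.*

*Proof.* Suppose there is such a set, and restrict the diagram to it. It has more than one digit. Write $P_u$ for the set of in-neighbours of a blue digit $u$.

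Two blue digits $u,v$ lie in a common square exactly when $P_u,P_v$ are incomparable under inclusion. All squares containing them have the same colour, by (D1). Give the pair $uv$ this colour, and colour it green if $P_u,P_v$ are comparable. By Lemma 6.1, the red pairs and the blue pairs each form a connected spanning graph on $B$.

Given three blue digits $u,v,w$, let the *type* of a red digit be its set of out-neighbours among them. We use the following observation.

> (∗) If the types $\{u\}$ and $\{v,w\}$ both occur, then $uv$ and $uw$ have the same colour.

Indeed, two red digits of these types form a square with $u,v$ and a square with $u,w$, and (D1) applies.

There is no three-coloured triangle. For suppose that $vw$ is green, with $P_v\subseteq P_w$, and that $uv,uw$ are not green. A digit in $P_u\setminus P_w$ has type $\{u\}$, and a digit in $P_v\setminus P_u$ has type $\{v,w\}$. So (∗) applies.

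Take a Gallai partition of $B$. By connectivity, the colours between parts are red and blue, and both form connected graphs on the parts. Seinsche's theorem now gives blue digits, which we call $1,2,3,4$, with
$$12,\ 23,\ 34\text{ red},\qquad 13,\ 14,\ 24\text{ blue}.$$

Consider a triangle without green pairs in which $wu,wv$ have colour $\kappa$ and $uv$ has the other colour. By (∗), the types $\{u\},\{v,w\}$ cannot both occur, and neither can $\{v\},\{u,w\}$. Since $P_u,P_v$ are incomparable, there are two cases.

- The types occurring in $P_u\triangle P_v$ are exactly $\{u\},\{v\}$. A digit in $P_w\setminus P_u$ then has type $\{w\}$. We obtain a hexagon with red tail colour, so $\kappa$ is blue by (D2).
- The types occurring in $P_u\triangle P_v$ are exactly $\{u,w\},\{v,w\}$. A digit in $P_u\setminus P_w$ then has type $\{u,v\}$. We obtain a hexagon with blue tail colour, so $\kappa$ is red.

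Thus $P_u\triangle P_v$ lies in $P_w$ when $\kappa$ is red, and is disjoint from $P_w$ when $\kappa$ is blue. The triangles $123$, $124$, $134$ give
$$P_1\triangle P_3\subseteq P_2,\qquad (P_1\triangle P_2)\cap P_4=\varnothing,\qquad (P_3\triangle P_4)\cap P_1=\varnothing.$$
Take $r\in P_1\setminus P_2$. The first relation gives $r\in P_3$ and the second gives $r\notin P_4$. This contradicts the third. ∎

**Theorem 6.4.** *Every diagram $\Delta$ is the diagram of exactly one extendable colouring $f_\Delta$. Every nonempty $U\subseteq I$ has an initial cluster, and all its initial clusters have colour $f_\Delta(U)$.*

*Proof.* Uniqueness is Proposition 4.2. We prove existence by induction on $|I|$, the case $|I|\le1$ being trivial.

By Lemma 6.3 and symmetry, assume that $I$ is not a blue cluster. The maximal blue clusters $K_t$ are then proper subsets. By induction, their diagrams come from extendable colourings $f_t$. Let $f$ be the guarded sum given by Lemma 6.2(b). It is extendable by Proposition 5.1. We check that $\Delta(f)=\Delta$.

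On subsets of $K_t$, the colouring $f$ agrees with $f_t$. If $b\in B_t$ and $r\in R\setminus K_t$, then $f(\{r,b\})$ is blue exactly when $r\notin N_t$, that is, when $b\to r$. So the tournaments agree.

A square $Q$ lying in no block is red in $\Delta$. Suppose it satisfied (7) for some $t$. Since $Q\cap N_t=\varnothing$, each blue digit of $Q\cap K_t$ has its predecessor on $Q$ in $K_t$. As $Q\not\subseteq K_t$, the $f_t$-blue set $Q\cap K_t$ contains exactly one blue digit $b$. It also contains the predecessor $r$ of $b$. But $\{r,b\}$ is red, so monotonicity makes $Q\cap K_t$ red, a contradiction. Hence $f(Q)$ is red, and $\Delta(f)=\Delta$.

For the second assertion we may assume $U=I$, by Lemma 2.1 and uniqueness. Suppose $f_\Delta(I)$ is blue. If $I$ is a blue cluster, it is itself initial. Otherwise $f_\Delta$ is the guarded sum just constructed, and (7) shows that some guard is empty. Lemma 6.2(c) then gives an initial blue cluster. The red case is symmetric.

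It remains to exclude an initial red cluster and an initial blue cluster occurring together. They cannot be disjoint, because a red digit of the first and a blue digit of the second are joined by an arc. Two intersecting sets that are initial and strongly connected are equal. This is impossible by Lemma 6.3. ∎

## 7. Proof of Theorem 1

**Lemma 7.1.** *A diagram $\Delta$ on $I(n)$ satisfies (D3) if and only if $f_\Delta(U)$ depends only on $\operatorname{lcm}U$.*

*Proof.* Write $f=f_\Delta$, and let $q<q'$ be powers of one prime.

Suppose first that $f$ depends only on the least common multiple. If $q,q'$ have the same colour and $q\to v$, monotonicity gives
$$f(\{q',v\})=f(\{q,q',v\})=f(\{q'\}),$$
so $q'\to v$. If they have different colours, then $f(\{q,q'\})=f(\{q'\})$ gives $q'\to q$. A square $q'\to q\to x\to y\to q'$ has colour $f(\{q',x,y\})$. This is the colour of $q'$ by monotonicity, since $\{x,y\}$ has the colour of $x$, which is that of $q'$.

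Conversely, assume (D3). It suffices to prove $f(U\cup\{q\})=f(U)$ whenever $q'\in U$ and $q\notin U$. By symmetry let $q$ be red. By monotonicity we may assume $U$ is blue. Let $K$ be an initial blue cluster of $U$. We must find an initial blue cluster of $W=U\cup\{q\}$.

Apply Lemma 6.2 to the diagram restricted to $W$, and let $K_t\supseteq K$. Since $K$ is initial in $U$, part (a) gives $N_t\subseteq\{q\}$. If $N_t=\varnothing$, part (c) finishes the proof. So assume $N_t=\{q\}$. Then $q\notin K_t$, and $q$ has an arc to every blue digit of $K$.

If $q'$ is red, (D3) shows that it too has an arc to every blue digit of $K$. As $K$ is initial in $U$, we get $q'\in K$. But a red digit in a blue cluster has an in-neighbour in that cluster, a contradiction.

So $q'$ is blue, and $q'\to q$. If $q'$ has no in-neighbour in $W$, then $\{q'\}$ is the required cluster. Otherwise take $r\in U$ with $r\to q'$. There is a blue digit $b\in K$ with $b\to r$: use strong connectivity of $K$ if $r\in K$, and the fact that $K$ is initial if $r\notin K$. The square
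$$q'\to q\to b\to r\to q'$$
is blue by (D3) and meets $K_t$. Hence $q\in K_t$, a contradiction. ∎

**Proof of Theorem 1.** The implication (i)⇒(ii) follows from (1).

Assume (ii). By (4), $f_G$ is weakly extendable, so $\Delta=\Delta(f_G)$ is a diagram by Proposition 4.1. Proposition 4.2 gives $f_G=f_\Delta$. Lemma 7.1 then gives (D3), and Theorem 6.4 gives $G=G_\Delta$.

Assume (iii). By Theorem 6.4, Lemma 7.1 and (3), the edges of $G_\Delta$ are exactly the red pairs for the extendable colouring $f_\Delta$. Every maximal clique therefore has size $|X|$, and every maximal stable set has size $|Y|$. Since $|X||Y|=n$, the graph is CIS by (1). Moreover $f_G=f_\Delta$, so $G$ determines $\Delta$. ∎

## 8. Consequences

Two circulants whose distance sets are unions of classes of elements of equal order are isomorphic only if their distance sets are equal (Klin and Kovács [11, Corollary 11.2]). So Theorem 1 is also a classification up to isomorphism. In particular, the number of CIS circulants of order $n$ depends only on the exponents in the factorization of $n$. Complementation exchanges the colours of all digits and squares and keeps the arcs.

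### Recognition

**Corollary 8.1.** *Given $n$ and $D$, one can decide whether the circulant is CIS in time $n(\log n)^{O(1)}$.*

*Proof.* Factor $n$, and check that membership in $D$ depends only on the order. Read off the digit colours, arcs and square colours from $\chi(\operatorname{lcm}U)$. Check (D1)–(D3), and then check $G=G_\Delta$ at each divisor of $n$. There are at most $\log_2n$ digits. An initial red cluster of $U$ is a maximal red cluster in $U$, so it can be found in time polynomial in $\log n$. ∎

### Paired circulants

**Corollary 8.2.** *$G_\Delta$ is $k$-paired if and only if all squares of $\Delta$ are blue and the red digits have at most $k$ distinct out-neighbourhoods.*

*Proof.* Being $k$-paired means that $D=\bigcup_{i=1}^k(H_i\setminus H_i')$ for subgroups $H_i'\le H_i\le\mathbb Z_n$. Suppose this holds, and put $J_i=I(|H_i|)$ and $J_i'=I(|H_i'|)$. A set $U$ is red exactly when $U\subseteq J_i$ and $U\not\subseteq J_i'$ for some $i$.

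In that case, any $q\in U\setminus J_i'$ is red and has an arc to every blue digit of $J_i$. It has no in-neighbour in $U$, so $U$ is not a square. Now take $U$ to be a red digit $r$ together with its out-neighbours, which is a red set. Then $q=r$, and the out-neighbourhood of $r$ equals $J_i\cap B$. There are at most $k$ such sets.

Conversely, suppose all squares are blue. Then $U$ is red exactly when some red digit of $U$ has no in-neighbour in $U$. For each out-neighbourhood $O$ of a red digit, let $R_O$ be the set of red digits having it. The elements whose order is divisible by no member of $B\setminus O$ form a subgroup $H_O$. Those whose order is also divisible by no member of $R_O$ form a subgroup $H_O'$. Then $D=\bigcup_O(H_O\setminus H_O')$. ∎

### Lexicographic products

Call a graph *indecomposable* if it is not a lexicographic product of two graphs that each have at least two vertices.

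**Corollary 8.3.** *$G_\Delta$ is indecomposable if and only if the tournament of $\Delta$ is strongly connected.*

*Proof.* If the tournament is not strongly connected, it has a nonempty proper initial set $K$. For $U$ meeting $K$, an initial cluster of $U\cap K$ is initial in $U$. Hence $f_\Delta(U)=f_\Delta(U\cap K)$. This exhibits $G_\Delta$ as the lexicographic product of the graphs on the coordinates $K$ and $I(n)\setminus K$.

Conversely, suppose $G_\Delta$ is decomposable. If it is complete or edgeless, the tournament has at least two digits and no arcs. Otherwise take the canonical partition from Gallai's modular decomposition [8]: into components, components of the complement, or maximal proper modules. (A module is a vertex set to which every outside vertex is joined completely or not at all.) This partition is nontrivial and invariant under translation. Its parts are therefore the cosets of a subgroup of some order $n'$ with $1<n'<n$.

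For $q\in I(n)\setminus I(n')$ and $q'\in I(n')$, the module property gives $\chi(\operatorname{lcm}(q,q'))=\chi(q)$. So no arc leaves $I(n')$. ∎

### The two proposed descriptions fail

**Order 144.** Let $2,8,3$ be red and $4,16,9$ blue. Give the red digits the out-neighbourhoods
$$2\to\{9\},\qquad 8\to\{4,9\},\qquad 3\to\{4,16\},$$
and colour all squares blue. There is no hexagon, and the arc $8\to4$ lies in no square. This is a strongly connected $144$-diagram. Its graph is
$$C(144;2,2;8,2;3,3),$$
which is therefore CIS and indecomposable. By Corollary 8.2, neither it nor its complement is 2-paired. The answer to Question 1 is no.

**Order 1260.** Take the hexagon with blue digits $(u_1,u_2,u_3)=(3,7,2)$ and red digits $(v_1,v_2,v_3)=(4,5,9)$. Colour the square $\{3,4,7,5\}$ blue and the other two red. The arcs $4\to2$ and $9\to3$ lie only in the red square $\{3,4,2,9\}$. So this is a strongly connected $1260$-diagram with squares of both colours. Neither its graph nor the complement is paired. The answer to Question 2 is no, even for indecomposable graphs.

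**Corollary 8.4.** *Let $n$ be a product of $k$ distinct primes. There are $2^{\Omega(k^{4/3})}$ nonisomorphic CIS circulants of order $n$. At most $(18k)^k$ of them are obtained from 2-paired circulants by complements and lexicographic products.*

*Proof.* Take any bipartite graph on the $k$ primes, with sides $R,B$, that has no induced 6-cycle. Orient its edges from $R$ to $B$ and all other red–blue pairs from $B$ to $R$. Colour all squares blue. There is no hexagon with blue tail colour, and (D3) is vacuous, so this is an $n$-diagram.

There are bipartite graphs on $k$ vertices with $\Omega(k^{4/3})$ edges and no 6-cycle (Benson [1]; see also [2]). Their spanning subgraphs give $2^{\Omega(k^{4/3})}$ distinct diagrams.

Complementation distributes over lexicographic products. So a graph obtained as in Question 1 is an iterated product of 2-paired circulants and their complements. There are at most $k^k$ ways to distribute the primes among the ordered nontrivial factors. A factor whose order has $j$ prime divisors can be chosen in at most $2\cdot9^j$ ways. The total is at most $(18k)^k$. ∎

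Finally, Gurvich and Naumova [9] showed that CIS circulant edge-colourings with any number of colours are the iterated lexicographic products of CIS circulant colourings that each use at most two colours. Theorem 1 therefore completes their classification as well.
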